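\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\JC}{\mathrm{J}(C)}
\newcommand{\IC}{\mathrm{I}(C)_3}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
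\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Every space sextic from one Steiner complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50 (primary), 14H42, 14Q05 (secondary)}
\keywords{space sextic, tritangents, theta characteristics, Steiner complex, Veronese cone}

\begin{abstract}
The $7140$ pairs of tritangents of a space sextic fall into $255$ Steiner complexes of $28$ pairs each. Lehavi and Celik, Kulkarni, Ren and Sayyary Namin reconstruct generic space sextics from these $255$ complexes, in characteristic zero or sufficiently high characteristic. We prove that every smooth space sextic, in every characteristic other than $2$, is determined by any one of its Steiner complexes, and we recover its equations by linear algebra. We also prove Lehavi's intersection formula for the quadric for all space sextics, using the least possible number of complexes. Finally, we prove the conjecture of Celik et al.\ on the dimension of Cayley subspaces whenever the four planes defining such a subspace exist.
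\end{abstract}

\maketitle

\section{Introduction}

The canonical model of a non-hyperelliptic curve of genus $4$ is a smooth curve of degree $6$ in $\PP^3$, cut out by a quadric and a cubic. Such a curve is called a space sextic. Its odd theta characteristics give $120$ tritangent planes, and each of the $255$ points of order two on its Jacobian singles out $28$ pairs of these planes, called a Steiner complex. This article is about recovering the curve from such data.

Caporaso and Sernesi \cite{CS03} showed that a generic complex canonical curve is determined by its theta hyperplanes. Lehavi \cite{Leh15} made this effective in genus $4$. For a generic complex space sextic he showed that the $28$ products of linear forms in a Steiner complex span a $7$-dimensional space of quadrics, and that the $255$ spaces so obtained intersect in the quadric containing the curve. Celik, Kulkarni, Ren and Sayyary Namin \cite[Theorems 6.4 and 6.9]{CKRS} recovered the cubic by a second intersection over the Steiner complexes. They also covered generic curves on singular quadrics and fields of sufficiently high characteristic. Hanselman, Pieper and Schiavone \cite{HPS24} later found equations of the curve in terms of its theta constants. They use one point of order two, but besides tritangents they need the bitangents of the Prym curve, which they compute from the theta constants. Their result is again for generic curves in characteristic zero or sufficiently high characteristic. The Prym construction for arbitrary space sextics is described by Bruin and Sert\"oz \cite{BS20}, and \c{C}elik and Lehavi \cite{CL24} reconstruct generic complex curves of genus $6$ and $7$.

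Our results hold for all space sextics and in all characteristics other than $2$. In Section~\ref{sec:span} we show that the $28$ products of a Steiner complex always span a $\PP^6$, and that they lie on exactly seven independent quadrics of this $\PP^6$. In Section~\ref{sec:reconstruction} we deduce the main result: \emph{every space sextic is determined by any one of its Steiner complexes, and even by any $25$ of the $28$ pairs in it}; see Theorem~\ref{thm:main} and Algorithm~\ref{alg:main}. The linear syzygies of the seven quadrics single out a cone over the Veronese surface. The vertex of this cone is the quadric containing the curve, and three tangent spaces of the cone give the cubic.

In Section~\ref{sec:cone} we turn to the Cayley subspaces used in \cite{CKRS}, and we prove \cite[Conjecture 6.13]{CKRS} whenever the subspace in question is defined; see Theorem~\ref{thm:cayley}. Finally, in Section~\ref{sec:three} we prove Lehavi's intersection formula for every space sextic. Three Steiner complexes are enough for it, and Theorem~\ref{thm:three} says exactly which triples $\alpha,\beta,\alpha+\beta$ with non-trivial Weil pairing can be used.

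The proofs in \cite{Leh15,CKRS,CL24} verify a rank condition on special curves and apply semicontinuity. This leaves out an unknown set of curves and of primes. We use the theta group instead, which turns the rank we need into that of a matrix of signs independent of the curve. Our input includes the grouping of the planes into pairs. We do not settle whether every space sextic is determined by the bare set of its $120$ tritangents.

\section{Definitions and notations}

We follow the notation of \cite{Leh15,CKRS} where possible.

\begin{convention}
The field $k$ is algebraically closed of characteristic different from $2$. We write $S_d$ for the forms of degree $d$ in $S=k[x_0,\dots,x_3]$. The curve $C\subseteq\PP^3$ is an arbitrary space sextic, with canonical class $\kappa_C$ and Jacobian $\JC$. It lies on a unique quadric $Q_C=\mathcal Z(q_C)$, which has rank $3$ or $4$. The space $\IC$ of cubics containing $C$ has dimension $5$. Divisor classes are written additively, and $\dim$ of a linear space always means its dimension as a vector space.
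\end{convention}

\subsection{Tritangents and Steiner complexes}

The curve $C$ has two pencils of degree $3$, whose classes add up to $\kappa_C$, and their members are the collinear triples on $C$. They coincide if and only if $Q_C$ is singular. In that case their class $\theta_0$ is the only effective even theta characteristic, called the \emph{vanishing} one. If $Q_C$ is smooth, no even theta characteristic is effective. Each of the $120$ odd theta characteristics $\theta$ contains a unique effective divisor $D_\theta$, and $2D_\theta$ is cut out by a linear form $l_\theta$. The plane $\mathcal Z(l_\theta)$ is a \emph{tritangent}.

Let $\langle\cdot,\cdot\rangle$ be the Weil pairing on $\JC[2]$, with values in $\FF_2$. By \cite{Mum71}, the rule
\[
\varepsilon_\eta(\beta):=h^0(\eta+\beta)+h^0(\eta)\bmod 2
\]
identifies the theta characteristics $\eta$ with the quadratic forms on $\JC[2]$ whose polar form is the Weil pairing. The parity of $\eta$ is the Arf invariant of $\varepsilon_\eta$. For $\alpha\in\JC[2]\setminus\{0\}$ it follows that the pairs $\{\eta,\eta+\alpha\}$ whose members have the same parity form a torsor under $\alpha^\perp/\alpha\cong\FF_2^6$. Of these pairs, $28$ are odd and $36$ are even.

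\begin{definition}
The \emph{Steiner complex} $\mathcal S_{C,\alpha}$ is the set of the $28$ pairs $\{l_\theta,l_{\theta+\alpha}\}$ with $\theta$ and $\theta+\alpha$ odd. Its \emph{products} are the quadrics $l_\theta l_{\theta+\alpha}\in S_2$. All these forms are given only up to scalars.
\end{definition}

\subsection{The Prym-canonical system}

Fix $\alpha\in\JC[2]\setminus\{0\}$. The restriction $p\colon S_2\to H^0(2\kappa_C)$ is surjective with kernel $kq_C$.

\begin{definition}
Let $U_\alpha:=H^0(\kappa_C+\alpha)$, and let $E_\alpha$ be the image of the multiplication map $\Sym^2U_\alpha\to H^0(2\kappa_C)$. For $0\neq m\in U_\alpha$ we set
\[
V_{C,\alpha}:=p^{-1}(E_\alpha),\qquad T_m:=p^{-1}(mU_\alpha)\subseteq V_{C,\alpha}.
\]
\end{definition}

Thus $T_m$ is the space of quadrics containing the divisor $\dv(m)$. If $\theta$ and $\theta+\alpha$ are odd, then $D_\theta+D_{\theta+\alpha}\in|\kappa_C+\alpha|$. Hence $p(l_\theta l_{\theta+\alpha})$ is the square of an element of $U_\alpha$.

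\begin{lemma}\label{lem:prym}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The system $|\kappa_C+\alpha|$ has no base points, $\dim U_\alpha=3$ and $\dim T_m=4$.
\item The map $\Sym^2U_\alpha\to E_\alpha$ is an isomorphism, so $\dim V_{C,\alpha}=7$.
\item For general $m\in U_\alpha$, the divisor $\dv(m)$ consists of six distinct points, no three collinear and no five coplanar.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is not hyperelliptic, $h^0(\alpha+P)=0$ for all $P\in C$. Riemann--Roch now gives (i).

Suppose that $\kappa_C+\alpha=2A$ for a pencil $A$ of degree $3$. Then also $\kappa_C+\alpha=2A'$ for $A'=\kappa_C-A$, so $U_\alpha=\Sym^2H^0(A)=\Sym^2H^0(A')$. Both pencils therefore consist of the fibers of the map from $C$ onto a conic given by $U_\alpha$. This forces $A=A'$ and $\alpha=0$, a contradiction. So $\kappa_C+\alpha$ is not of this form. In particular the image of $C\to\PP^2$ is not a conic, which is (ii).

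The map $C\to\PP^2$ is separable onto its image. Otherwise it would factor through Frobenius and give a net of degree at most $2$ on a curve of genus $4$. Hence a general $\dv(m)$ is reduced. No five of its points are coplanar, because $h^0(\kappa_C-\dv(m)+P)=h^0(\alpha+P)=0$. Finally, if $A$ is a pencil of degree $3$, then $\kappa_C+\alpha-A$ is neither $A$ nor $\kappa_C-A$, so it does not move. The members of the net $|\kappa_C+\alpha|$ containing a collinear triple thus form a family of dimension at most $1$.
\end{proof}

\section{The span of a Steiner complex}\label{sec:span}

In this section we describe the $28$ products of $\mathcal S_{C,\alpha}$ as a configuration of points in $\PP V_{C,\alpha}$. We first show that a larger family of pairs of planes spans $V_{C,\alpha}$, and then pass to the tritangents by means of theta functions.

\subsection{Pairs of planes through six points}

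For points in linear general position the next lemma goes back to Saint-Donat \cite{SD72}. We have to allow four points to be coplanar.

\begin{lemma}\label{lem:six}
Let $P_1,\dots,P_6\in\PP^3$ be distinct points, no three collinear and no five coplanar. The ten pairs of planes obtained by splitting the points into two triples span a space of quadrics of dimension at least $4$.
\end{lemma}

\begin{proof}
We may assume that $P_1,\dots,P_4$ are not coplanar. For $i\le4$ let $y_i$ be an equation of the plane through the three of them other than $P_i$. Let $u=v=0$ be the line $P_5P_6$, and let $a_iu+b_iv$ define the plane through $P_i,P_5,P_6$. A relation $\sum c_iy_i(a_iu+b_iv)=0$ implies
\[
\textstyle\sum c_ia_iy_i=tv,\qquad\sum c_ib_iy_i=-tu
\]
for some $t\in k$. As the $y_i$ are independent and $(a_i,b_i)\ne(0,0)$, the scalar $t$ determines all $c_i$. So these four products span a space of dimension at least $3$, and all of them vanish on the line $P_5P_6$.

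Two coplanar quadruples cannot share three points. Hence the pairs $\{i,j\}$ in $\{1,2,3,4\}$ with $P_i,P_j,P_5,P_6$ coplanar are disjoint from each other. After renumbering, neither $\{1,2\}$ nor $\{3,4\}$ is such a pair. Then the union of the planes $P_1P_2P_5$ and $P_3P_4P_6$ does not contain the line $P_5P_6$.
\end{proof}

\subsection{Theta functions of second order}

Let $\Theta\subseteq\Pic^3(C)$ be the divisor of effective classes. We identify all cotangent spaces of $\Pic^3(C)$ and $\JC$ with $H^0(\kappa_C)=S_1$. If $h^0(x)=1$, then $\Theta$ is smooth at $x$, and its conormal line is spanned by the equation $l_x$ of the unique plane containing the effective divisor of $x$; see \cite{Kem73}.

Let $\Theta_\alpha$ be the translate of $\Theta$ by $\alpha$, let $L:=\cO(\Theta+\Theta_\alpha)$, and let $\sigma\in H^0(L)$ have divisor $\Theta+\Theta_\alpha$. We use the following standard facts on the theta group of $L$ \cite[\S1]{Mum66}, \cite[\S23]{Mum70}. The space $H^0(L)$ has dimension $16$. Translation by $\beta\in\JC[2]$ induces an automorphism $\rho_\beta$ of $H^0(L)$, unique up to a scalar, and
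\[
\rho_\beta\rho_\gamma=(-1)^{\langle\beta,\gamma\rangle}\rho_\gamma\rho_\beta\in k^\times\rho_{\beta+\gamma}.
\]
The divisor of $\sigma$ is invariant under $\alpha$, so we may normalize $\rho_\alpha$ by $\rho_\alpha\sigma=\sigma$. Then $\rho_\alpha^2=1$. The two eigenspaces of $\rho_\alpha$ are exchanged by any $\rho_\gamma$ with $\langle\alpha,\gamma\rangle=1$, so
\[
\Lambda:=\{s\in H^0(L):\rho_\alpha s=s\}
\]
has dimension $8$. Write $\ev_x$ for evaluation at $x\in\Pic^3(C)$, which is defined up to a nonzero scalar. Let $\sigma^\perp\subseteq\Lambda^*$ be the annihilator of $\sigma$.

The following is an algebraic form of a consequence of Riemann's addition formula. Over $\mathbb C$, identities of this kind for gradients of odd theta functions are used in \cite{GSM04}.

\begin{proposition}\label{prop:iso}
There is an isomorphism $h\colon\sigma^\perp\to V_{C,\alpha}$ such that $h(\ev_x)\in k^\times l_xl_{x+\alpha}$ whenever $h^0(x)=h^0(x+\alpha)=1$.
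\end{proposition}

\begin{proof}
On $\Pic^3(C)\times\JC$, with points $(x,y)$, consider the divisor
\[
\{x+y\in\Theta\}+\{x-y+\alpha\in\Theta\}.
\]
By the theorem of the square its line bundle restricts to $L$ for each fixed $y$. By the seesaw principle it is $L\boxtimes L'$ for a line bundle $L'$ on $\JC$. Let $(\cO,\fm)$ be the local ring of $\JC$ at $0$. After trivializing $L'$ near $0$, the divisor has an equation $\Phi(y)\in H^0(L)\otimes\cO$ with $\Phi(0)=\sigma$.

If $h^0(x)=h^0(x+\alpha)=1$, then $\ev_x\Phi(y)$ is a product of local equations of two smooth divisors through $0$. So it lies in $\fm^2$, and its class in $\fm^2/\fm^3=S_2$ is a nonzero multiple of $l_xl_{x+\alpha}$.

The sections $\rho_\alpha\Phi(y)$ and $\Phi(-y)$ have the same divisor. As $\Pic^3(C)$ is complete, $\rho_\alpha\Phi(y)=u(y)\Phi(-y)$ for a unit $u\in\cO$, and $u(0)=1$ because $\rho_\alpha\sigma=\sigma$. Put
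\[
\Phi^+:=\tfrac12(\Phi+\rho_\alpha\Phi)\in\Lambda\otimes\cO.
\]
The map $y\mapsto-y$ acts trivially on $\fm^2/\fm^3$. Hence, for $x$ as above, $\ev_x\Phi^+$ lies in $\fm^2$ and has the same class modulo $\fm^3$ as $\ev_x\Phi$. Extend $\fm^2\to\fm^2/\fm^3$ to a linear map $\cO\to S_2$ and apply it to $\Phi^+$. The result is a linear map $h\colon\Lambda^*\to S_2$ with the required values on the $\ev_x$. These $\ev_x$ lie in $\sigma^\perp$.

Let $m$ be as in Lemma~\ref{lem:prym}(iii), and write $\dv(m)=D+D'$ with $D$ and $D'$ effective of degree $3$. For $x=[D]$ we have $x+\alpha=\kappa_C-[D']$. Neither triple is collinear, so $h^0(x)=h^0(x+\alpha)=1$, and $l_x$ and $l_{x+\alpha}$ define the planes spanned by $D$ and $D'$. By Lemma~\ref{lem:six} these products span $T_m$. Thus $h(\sigma^\perp)$ contains $T_m$ for general $m$, and so it contains $V_{C,\alpha}$. Since $\sigma^\perp$ and $V_{C,\alpha}$ both have dimension $7$, the claim follows.
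\end{proof}

We now choose coordinates on $\Lambda$. Fix $\eta$ such that $\eta$ and $\eta+\alpha$ are even theta characteristics. If $\theta_0$ exists and $\theta_0+\alpha$ is even, we take $\eta=\theta_0$. The form $\varepsilon_\eta$ descends to a nondegenerate quadratic form $\varepsilon$ with $36$ zeros on $G:=\alpha^\perp/\alpha$. The $28$ elements $\beta$ with $\varepsilon(\beta)=1$ correspond to the pairs of $\mathcal S_{C,\alpha}$. By the choice of $\eta$, for $\beta\in G\setminus\{0\}$ we have
\begin{equation}\label{eq:vanishing}
\ev_{\eta+\beta}(\sigma)=0\quad\Longleftrightarrow\quad\varepsilon(\beta)=1.
\end{equation}

Identify $G$ with $\FF_2^3\times\FF_2^3$ so that $\varepsilon(a,b)=a\cdot b$. The $\rho_\beta$ with $\beta\in\alpha^\perp$ give an $8$-dimensional projective representation of $G$ on $\Lambda$ with nondegenerate commutator pairing. By the uniqueness of this representation \cite[\S1]{Mum66}, we can rescale the operators and choose a basis $(e_c)_{c\in\FF_2^3}$ of $\Lambda$ such that
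\[
\rho_{(a,b)}e_c=(-1)^{b\cdot c}e_{c+a}.
\]
These $64$ matrices are orthogonal and linearly independent, and $\rho_\beta^{\mathsf T}=(-1)^{\varepsilon(\beta)}\rho_\beta$. So the $28$ with $\varepsilon(\beta)=1$ are a basis of the skew matrices, and the other $36$ are a basis of the symmetric matrices. We identify $\Lambda^*$ with $\Lambda$ by the dot product.

\begin{lemma}\label{lem:orbit}
For each $\beta\in G$, the functional $\ev_{\eta+\beta}$ on $\Lambda$ is a nonzero multiple of $\rho_\beta\sigma$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda$ represent $\ev_\eta$. Up to a nonzero scalar we have $\ev_{\eta+\beta}=\ev_\eta\circ\rho_\beta$, which is represented by $\pm\rho_\beta v$. By \eqref{eq:vanishing} we have $v\ne0$, and $\sigma\cdot Bv=0$ for every skew matrix $B$. Hence $v$ is proportional to $\sigma$.
\end{proof}

\subsection{Quadrics through the products}

The relations in the next proof are analogues of the classical quartic relations among gradients of odd theta functions; cf.\ \cite{Fay79}. The point is that no curve has any further ones.

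\begin{theorem}\label{thm:span}
Let $Z$ consist of at least $25$ of the $28$ products of $\mathcal S_{C,\alpha}$. Then
\begin{enumerate}[label=(\roman*)]
\item $\Span Z=V_{C,\alpha}$,
\item the space of quadratic forms on $V_{C,\alpha}$ vanishing on $Z$ has dimension $7$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:iso} and Lemma~\ref{lem:orbit} we may replace $V_{C,\alpha}$ by $\sigma^\perp$, and the products by the vectors $\rho_\beta\sigma$ with $\varepsilon(\beta)=1$. Assume first that $Z$ contains all $28$. Their span is $\{B\sigma:B\text{ skew}\}=\sigma^\perp$, which proves (i).

For (ii) we determine the space $\mathcal R$ of all $(f_\beta)\in k^{28}$ such that $\sum_\beta f_\beta\,n(\rho_\beta\sigma)=0$ for every quadratic form $n$ on $\Lambda$. The forms $n_\gamma(v):=v\cdot\rho_\gamma v$ with $\varepsilon(\gamma)=0$ are a basis of the quadratic forms, and
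\[
n_\gamma(\rho_\beta\sigma)=(-1)^{\langle\beta,\gamma\rangle}n_\gamma(\sigma).
\]
So $\mathcal R$ is defined by the $36$ equations
\begin{equation}\label{eq:signs}
n_\gamma(\sigma)\sum_{\varepsilon(\beta)=1}(-1)^{\langle\beta,\gamma\rangle}f_\beta=0.
\end{equation}
By \eqref{eq:vanishing} and Lemma~\ref{lem:orbit}, we have $n_\gamma(\sigma)\neq0$ for the $35$ nonzero $\gamma$.

The quadratic space $G$ is isomorphic to the space of even subsets $I\subseteq\{1,\dots,8\}$ modulo complements, with $\varepsilon(I)=|I|/2$ and $\langle I,I'\rangle=|I\cap I'|$ modulo $2$. The $\beta$ in \eqref{eq:signs} become the pairs $\{i,j\}$, and the nonzero $\gamma$ become the splittings into two sets of four. The $35$ equations with $\gamma\ne0$ therefore say that
\[
F(s):=\sum_{i<j}f_{ij}s_is_j
\]
vanishes on every $s\in\{\pm1\}^8$ having four entries of each sign.

Take distinct $i,j,r,t$, put $s_i=-s_j=u$ and $s_r=-s_t=v$, and fix the remaining entries, two of each sign. Then $F$ vanishes for all $u,v\in\{\pm1\}$. The coefficient of $uv$ gives
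\[
f_{ir}-f_{jr}=f_{it}-f_{jt}.
\]
Hence $a_i:=\frac12(f_{ij}+f_{ir}-f_{jr})$ does not depend on $j$ and $r$, and $f_{ij}=a_i+a_j$. For coefficients of this form and any sign vector $s$,
\[
F(s)=\Big(\sum a_is_i\Big)\Big(\sum s_j\Big)-\sum a_i.
\]
So the $35$ equations hold if and only if $\sum a_i=0$. In that case $F(1,\dots,1)=0$, so the equation for $\gamma=0$ holds as well. We conclude that
\[
\mathcal R=\Big\{(a_i+a_j)_{i<j}:\sum a_i=0\Big\},\qquad\dim\mathcal R=7.
\]
The $28$ points thus impose $21$ conditions on the $28$-dimensional space of quadratic forms on $\sigma^\perp$. This proves (ii).

Now omit up to three pairs $\{i,j\}$. The corresponding linear forms $a_i+a_j$ on $k^8$ are independent, since a graph with at most three edges is a forest or a triangle and $2\neq0$ in $k$. They involve at most six coordinates, so they remain independent on $\sum a_i=0$. Hence some element of $\mathcal R$ has coefficient $1$ at a given omitted point and $0$ at the other omitted points. It follows that a quadratic form vanishing on $Z$ vanishes on all $28$ points. This gives (ii) for $Z$, and applying it to squares of linear forms gives (i).
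\end{proof}

\section{From one Steiner complex to the curve}\label{sec:reconstruction}

We recover first the quadric and then a cubic. Both are read off from the cone
\[
X_{C,\alpha}:=\{R\in V_{C,\alpha}:p(R)=m^2\text{ for some }m\in U_\alpha\},
\]
which contains the $28$ products. That the products restrict to squares is also the basis of \cite{HPS24}, and quadratic forms vanishing on the products are used in genus $6$ and $7$ in \cite{CL24}.

\subsection{The quadric as a vertex}

Choose a basis $u_1,u_2,u_3$ of $U_\alpha$. By Lemma~\ref{lem:prym}(ii), each $R\in V_{C,\alpha}$ satisfies $p(R)=\sum z_{ij}u_iu_j$ for a unique symmetric matrix $z$. The cone $X_{C,\alpha}$ is the locus where $z$ has rank at most $1$. Its projectivization is the cone over the Veronese surface with vertex $[q_C]$. Its ideal is prime and is generated by the $6$-dimensional space $N_{C,\alpha}$ spanned by the $2\times2$ minors of $z$. For a quadratic form $n$ we write $n(\cdot,\cdot)$ for its polar form.

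\begin{proposition}\label{prop:cone}
Let $Z$ be as in Theorem~\ref{thm:span}, let $V=\Span Z$, and let $I\subseteq\Sym^2V^*$ be the space of quadratic forms vanishing on $Z$.
\begin{enumerate}[label=(\roman*)]
\item The smallest subspace $N\subseteq I$ such that $N\otimes V^*$ contains the kernel of $I\otimes V^*\to\Sym^3V^*$ is $N_{C,\alpha}$.
\item If $R\in V$ and $p(R)=m^2$ with $0\neq m\in U_\alpha$, then
\[
T_m=\{R'\in V:n(R,R')=0\text{ for all }n\in N_{C,\alpha}\}.
\]
\item The common kernel of the polar forms of $N_{C,\alpha}$ is $kq_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:span} we have $V=V_{C,\alpha}$ and $I=N_{C,\alpha}\oplus kn_0$ for some $n_0$. Let $\ell\in V^*$ be the coefficient of $n_0$ in an element of the kernel. Then $\ell n_0$ lies in the ideal of $X_{C,\alpha}$. This ideal is prime and contains neither $n_0$ nor a nonzero linear form, so $\ell=0$. Hence $N\subseteq N_{C,\alpha}$.

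Conversely, for $i\ne j$ we have the syzygy $\sum_r z_{ir}\operatorname{adj}(z)_{rj}=0$. The forms $z_{i1},z_{i2},z_{i3}$ are independent, so $N$ contains every entry of $\operatorname{adj}(z)$. This proves (i).

For (ii), choose the basis with $u_1=m$. The linear forms $n(R,\cdot)$ then span the same space as $z_{22},z_{23},z_{33}$, and their common kernel is $T_m$. For (iii), note that the partial derivatives of the minors span the same space as the six $z_{ij}$.
\end{proof}

\subsection{The cubic from tangent spaces}

For $T\subseteq S_2$ we write $S_1T\subseteq S_3$ for the span of all products of a linear form and an element of $T$.

\begin{lemma}\label{lem:cubic}
For all $m$ outside a proper linear subspace of $U_\alpha$ we have $\IC\subseteq S_1T_m$.
\end{lemma}

\begin{proof}
Choose the basis of $U_\alpha$ so that $u_1$ and $u_2$ have no common zero. Let $A$ be a symmetric $3\times3$ matrix of quadrics with $p(A_{ij})=u_iu_j$. Let $\mathbb K$ be the fraction field of $S/(q_C)$, and put
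\[
Y:=\Big\{y\in S_1^{\oplus3}:\sum y_ju_j=0\text{ in }H^0(2\kappa_C+\alpha)\Big\}.
\]
Then $\dim Y\ge12-9=3$, and the entries of $Ay$ lie in $\IC$ for every $y\in Y$.

We first show that $A$ has rank at least $2$ over $\mathbb K$. Otherwise $A_{11}A_{22}=A_{12}^2$ on the normal surface $Q_C$. The quadrics $A_{11}$ and $A_{22}$ have no common zero on $C$, and every curve on $Q_C$ meets $C$. So their divisors on $Q_C$ have no common component, and the divisor of $A_{11}$ is $2\Delta$ for some Weil divisor $\Delta$. The class group of $Q_C$ is $\ZZ^2$ or $\ZZ$, hence torsion free, so $\Delta$ is a plane section. Restricting to $C$ gives $\dv(u_1)\in|\kappa_C|$, contrary to $\alpha\neq0$.

Next we show that $Y$ spans a space of dimension at least $2$ over $\mathbb K$. Take $0\ne y\in Y$. As the $u_j$ are independent over $k$, some ratio $\varphi=y_i/y_j$ is a nonconstant rational function on $Q_C$. Suppose that every $y'\in Y$ is proportional to $y$ over $\mathbb K$. Then $y'\mapsto y'_j$ is injective on $Y$, and $\varphi=y'_i/y'_j$ for all $y'\neq0$. The poles of $\varphi$ therefore lie on three independent planes. Since $Q_C$ is normal and projective, $\varphi$ is constant, a contradiction.

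The kernel of $A$ over $\mathbb K$ has dimension at most $1$, so there is $y\in Y$ with $Ay\not\equiv0$ modulo $q_C$. For $m=\sum c_iu_i$ the quadrics $\sum_ic_iA_{ij}$ lie in $T_m$, and hence
\[
\sum_{i,j}c_iA_{ij}y_j\in\IC\cap S_1T_m.
\]
The class of this cubic in the one-dimensional space $\IC/S_1q_C$ is a nonzero linear function of $m$. As $q_C\in T_m$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cubic}
For general $m_1,m_2,m_3\in U_\alpha$ we have
\[
\IC=S_1T_{m_1}\cap S_1T_{m_2}\cap S_1T_{m_3}.
\]
\end{proposition}

\begin{proof}
Choose the $m_i$ as in Lemma~\ref{lem:cubic} and with pairwise disjoint divisors. Then $\IC$ lies in the intersection. A cubic in the intersection vanishes on $\sum\dv(m_i)\in|3\kappa_C+\alpha|$. Since $h^0(\alpha)=0$, it vanishes on $C$.
\end{proof}

\begin{algorithm}[Space sextic from one Steiner complex]\label{alg:main}\
\begin{algorithmic}[1]
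\REQUIRE{At least $25$ pairs from a Steiner complex of a space sextic $C$.}
\ENSURE{A quadric $q$ and a cubic $f$ with $C=\mathcal Z(q,f)$.}
\STATE Let $Z\subseteq S_2$ be the set of products of the pairs, and $V:=\Span Z$.
\STATE Compute the space $I\subseteq\Sym^2V^*$ of forms vanishing on $Z$.
\STATE Compute the kernel of $I\otimes V^*\to\Sym^3V^*$, and the smallest $N\subseteq I$ such that $N\otimes V^*$ contains it.
\STATE Let $q\in V$ span the common kernel of the polar forms of $N$.
\STATE\label{step:points} For general $R_1,R_2,R_3\in\mathcal Z(N)\subseteq V$, compute
\[
T_i:=\{R\in V:n(R_i,R)=0\text{ for all }n\in N\}.
\]
\STATE Choose $f\in S_1T_1\cap S_1T_2\cap S_1T_3$ not divisible by $q$.
\RETURN{$(q,f)$.}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $C$ be any space sextic over an algebraically closed field of characteristic different from $2$, and let $\alpha\in\JC[2]\setminus\{0\}$. Given any $25$ or more pairs of $\mathcal S_{C,\alpha}$, Algorithm~\ref{alg:main} returns equations of $C$. In particular, if a Steiner complex of $C$ shares $25$ pairs of planes with a Steiner complex of a space sextic $C'\subseteq\PP^3$, then $C=C'$.
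\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cone} we have $N=N_{C,\alpha}$, $kq=kq_C$ and $T_i=T_{m_i}$, where $p(R_i)=m_i^2$. By Proposition~\ref{prop:cubic}, the cubic $f$ lies in $\IC\setminus S_1q_C$, so $C=\mathcal Z(q,f)$. For the last claim, run the algorithm on the common pairs. The variety $\mathcal Z(N)$ is irreducible, so the $R_i$ can be chosen general for both curves at once.
\end{proof}

\begin{remark}
The points in Step~\ref{step:points} can also be found by linear algebra. Choose three elements of $Z$ whose tangent spaces $T_{u_1},T_{u_2},T_{u_3}$ span $V$. Modulo $q$, these elements and the intersections $T_{u_i}\cap T_{u_j}$ give the six monomials $u_iu_j$ up to scalars. In this basis $N$ is spanned by binomials, and rescaling turns them into the minors of a symmetric matrix. This parametrizes $\mathcal Z(N)$.
\end{remark}

\begin{example}
Twelve pairs are not always enough. Let $f$ be a general cubic and $g$ a general quadric in $x_0,x_1,x_2$. The bielliptic curve $C_t=\mathcal Z(f,x_3^2-tg)$, $t\neq0$, has $24$ tritangents through $(0\!:\!0\!:\!0\!:\!1)$, and they form $12$ pairs of one Steiner complex \cite[Section 2]{Leh15}. Rescaling $x_3$ changes $t$ and fixes these planes. So the least $r$ such that any $r$ pairs of a Steiner complex always determine the curve satisfies $13\le r\le25$. We do not know its value.
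\end{example}

\section{Cayley subspaces on singular quadrics}\label{sec:cone}

In \cite{CKRS} the cubic is obtained by intersecting the following spaces, whose definition rests on an idea of Lehavi \cite{Leh15}.

\begin{definition}[{\cite[Definition-Lemma 6.8]{CKRS}}]
Call a plane $\mathcal Z(l)$ \emph{special} for $\alpha$ if $\{l'\in S_1:ll'\in V_{C,\alpha}\}$ has dimension $3$. If there are exactly four special planes, with independent equations $l_1,\dots,l_4$, then the \emph{Cayley subspace} is
\[
W_{C,\alpha}:=\Span\{l_1l_2l_3l_4/l_i:1\le i\le4\}+S_1q_C.
\]
\end{definition}

Suppose that $Q_C$ is singular and that $\alpha=\theta-\theta_0$ with $\theta$ odd. Then \cite[Conjecture 6.13]{CKRS} predicts $\dim W_{C,\alpha}=7$.

Identify $Q_C$ with $\PP(1\!:\!1\!:\!2)$, with coordinates $s,t,w$, and put $B_d:=k[s,t]_d$. The tritangent of $\theta$ misses the vertex \cite[Proposition 4.3]{CKRS}, so we may assume $l_\theta=w$. Since $w$ cuts out $2D_\theta$, the curve has an equation
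\begin{equation}\label{eq:cone}
w\,(w^2+f_2w+f_4)=g^2,\qquad f_d\in B_d,\quad 0\neq g\in B_3,
\end{equation}
and $D_\theta=\mathcal Z(w,g)$. The forms $f_4$ and $g$ are coprime, because a common root would give a singular point of $C$.

\begin{lemma}\label{lem:odd}
In $H^0(2\kappa_C)=k[s,t,w]_4$ we have
\[
E_\alpha=wB_2+gB_1+k\,(w^2+f_2w+f_4).
\]
\end{lemma}

\begin{proof}
Let $r\in H^0(\theta)$ satisfy $r^2=w$. Then $rs$, $rt$ and $g/r$ are sections of $\theta_0+\theta=\kappa_C+\alpha$. They form a basis, since $(g/r)^2=w^2+f_2w+f_4$ does not vanish on $D_\theta$. Their products span the stated space.
\end{proof}

\begin{theorem}\label{thm:cayley}
Let $C$ be any space sextic on a singular quadric, and let $\alpha=\theta-\theta_0$ with $\theta$ odd. Then $W_{C,\alpha}$ is defined if and only if $D_\theta$ is reduced, and in that case $\dim W_{C,\alpha}=7$.
\end{theorem}

\begin{proof}
Let $l=cw+b$ and $l'=c'w+b'$, with $c,c'\in k$ and $b,b'\in B_2$. By Lemma~\ref{lem:odd}, we have $ll'\in V_{C,\alpha}$ if and only if $g$ divides $bb'-cc'f_4$. Dehomogenize away from the roots of $g$, and let $\mathcal B$ be the $3$-dimensional coordinate ring of $\mathcal Z(g)\subseteq\PP^1$. Then $B_2\to\mathcal B$ is bijective and $f_4$ is a unit of $\mathcal B$. The map $l'\mapsto bb'-cc'f_4$ has image $b\mathcal B+k\,cf_4$, and $l$ is special exactly when this image has dimension $1$.

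If $c\neq0$, this requires $b\mathcal B\subseteq kf_4$. An ideal containing a unit is all of $\mathcal B$, so the condition is $b=0$. If $c=0$, the condition is that $b$ divides $g$. Writing $g=g_1g_2g_3$ with linear factors $g_i$, the special planes are therefore
\[
w,\qquad g_2g_3,\qquad g_1g_3,\qquad g_1g_2.
\]
They are distinct exactly when $g$ is squarefree, and then they are independent. Their triple products in $S_3/S_1q_C=k[s,t,w]_6$ are $g^2$ and $wgg_i$ for $i=1,2,3$. These span the space $kg^2+wgB_1$ of dimension $3$. Hence $\dim W_{C,\alpha}=3+4=7$.
\end{proof}

\begin{remark}
If $D_\theta$ is not reduced, one could extend the definition by using the four forms above with repetitions. The same calculation gives dimension $7$ when $g$ has two distinct roots, and dimension $6$ when $g$ is a cube. The latter happens for $w^3+t^4w=s^6$ in characteristic different from $2$ and $3$.
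\end{remark}

\section{Intersecting three spans}\label{sec:three}

It remains to extend the formula $\bigcap_\alpha V_{C,\alpha}=kq_C$ to all curves. Each $V_{C,\alpha}$ has codimension $3$ in the $10$-dimensional space $S_2$, so at least three of them are needed.

\begin{theorem}\label{thm:three}
Let $C$ be any space sextic, and let $\alpha_1,\alpha_2,\alpha_3\in\JC[2]$ satisfy $\alpha_1+\alpha_2+\alpha_3=0$ and $\langle\alpha_1,\alpha_2\rangle=1$. Then
\[
V_{C,\alpha_1}\cap V_{C,\alpha_2}\cap V_{C,\alpha_3}=kq_C,
\]
unless $Q_C$ is singular and all three $\theta_0+\alpha_i$ are odd. In that case the intersection has dimension $3$.
\end{theorem}

Modulo $q_C$, the intersection is the kernel of the map of $9$-dimensional spaces
\[
\Psi\colon H^0(2\kappa_C)\longrightarrow\bigoplus_{i=1}^3H^0(2\kappa_C)/E_{\alpha_i}.
\]
We exhibit $28$ factors of $\det\Psi$, and then show by a computation of divisor classes that there are no others. The use of Hodge and Prym bundles for such questions is suggested in \cite[Section 2]{CL24}.

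\subsection{Factoring the determinant}

Let $\mathcal E$ be the set of even theta characteristics $\eta$ for which all three $\eta+\alpha_i$ are odd. For such $\eta$, the restriction of $\varepsilon_\eta$ to the span of the $\alpha_i$ is prescribed and has Arf invariant $1$. On the orthogonal complement, which has dimension $6$, it can be any of the forms of Arf invariant $1$. Hence $|\mathcal E|=28$.

For $\eta\in\mathcal E$ put $D_i:=D_{\eta+\alpha_i}$ and $D:=D_1+D_2+D_3$. Then $D\in|2\kappa_C-\eta|$, and $D-D_i=\dv(m_i)$ for some $m_i\in U_{\alpha_i}$. The restriction of $H^0(2\kappa_C)$ to $D-D_i$ is surjective, because $h^1(\kappa_C+\alpha_i)=0$. Its kernel is $m_iU_{\alpha_i}\subseteq E_{\alpha_i}$. So $\Psi$ factors through $9$-dimensional spaces as
\begin{equation}\label{eq:factor}
H^0(2\kappa_C)\xrightarrow{\ r_\eta\ }H^0(2\kappa_C|_D)\xrightarrow{\ \Psi_\eta\ }\bigoplus_{i=1}^3H^0(2\kappa_C)/E_{\alpha_i}.
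\end{equation}
Here $\ker r_\eta\cong H^0(\eta)$. The kernel of $\Psi_\eta$ consists of the sections which, for each $i$, agree on $D-D_i$ with an element of $E_{\alpha_i}$.

\begin{example}\label{ex:triple}
We give a curve with $\Psi_\eta$ invertible in every characteristic other than $2$. On $\PP(1\!:\!1\!:\!2)$ let
\[
C\colon\ l_1l_2l_3=g^2,\qquad l_1=w,\quad l_2=w-st,\quad l_3=w+st,
\]
where $g\in B_3$ is general. In particular, $g$ is squarefree and coprime to $st$.

This curve is smooth. In characteristic different from $3$, its discriminant with respect to $w$ is $4s^6t^6-27g^4$, which is already squarefree for $g=s^3+\nu t^3$ with general $\nu$. In characteristic $3$, the derivative with respect to $w$ vanishes only on $st=0$, and there the derivative of $g^2$ is nonzero for general $g$.

The form $l_i$ cuts out $2D_i$, where $D_i=\mathcal Z(l_i,g)$ consists of three points on a smooth conic. So $[D_i]$ is an odd theta characteristic. Put $\alpha_i:=[D_i]-\theta_0$. Since $D_1+D_2+D_3=\dv(g)$, we have $\sum\alpha_i=0$. Since $\varepsilon_{\theta_0}(\alpha_i)=1$ for all $i$, we have $\langle\alpha_1,\alpha_2\rangle=1$ and $\theta_0\in\mathcal E$.

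Let $R\in\ker\Psi_{\theta_0}$. By Lemma~\ref{lem:odd}, $E_{\alpha_i}$ is spanned by $l_iB_2$, $gB_1$ and $l_1l_2l_3/l_i$, and the last two vanish on $D-D_i$. So $R$ agrees on $D-D_i$ with an element of $l_iB_2$. Fix a root $(s,t)$ of $g$, and let $R_j$ be the value of $R$ at the point of $D_j$ above it. The conditions for $i=3,2,1$ read
\[
R_2=2R_1,\qquad R_3=2R_1,\qquad R_2=-R_3.
\]
Hence $4R_1=0$ and all $R_j$ vanish. This holds at each root, so $R=0$.
\end{example}

\subsection{Passing to all curves}

Let $M$ be the moduli space of non-hyperelliptic curves of genus $4$ with a symplectic level $4$ structure. It is a smooth irreducible variety of dimension $9$ and carries a universal curve $\pi\colon\mathcal C\to M$ \cite{DM69}.

We use the well-known fact that every regular function on $M$ is constant; cf.\ \cite{Oor74}. Indeed, $M$ is finite over the locus of non-hyperelliptic Jacobians. The closure of this locus in the Satake compactification \cite[Chapter V]{FC90} is projective. The points added are hyperelliptic Jacobians and products of Jacobians of smaller genera, and they form a set of dimension at most $7$. So $M$ has a complement of codimension at least $2$ in the normalization of this closure in $k(M)$.

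\begin{proof}[Proof of Theorem~\ref{thm:three}]
The symplectic group acts transitively on the triples in the statement. So we may fix one triple $(\alpha_i)$ in terms of the level structure, and every case of the theorem, as well as Example~\ref{ex:triple}, occurs at a point of $M$. The level structure also labels the theta characteristics. Since $h^0(\theta)=1$ on every fiber for odd $\theta$, the $D_\theta$ form relative Cartier divisors on $\mathcal C$. By Lemma~\ref{lem:prym}(ii), the $E_{\alpha_i}$ form subbundles of $\pi_*\omega^2$, where $\omega$ is the relative canonical bundle. Thus \eqref{eq:factor} is a sequence of maps of vector bundles on $M$.

We compute in $\Pic(M)\otimes\QQ$. Let $K=c_1(\omega)$ and $\lambda=c_1(\pi_*\omega)$. Grothendieck--Riemann--Roch gives, as in \cite[Theorem 5.10]{Mum77},
\[
\pi_*K^2=12\lambda,\qquad c_1(R\pi_*\mathcal N)=\lambda+\tfrac12\pi_*\big(\xi(\xi-K)\big)
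\]
for a line bundle $\mathcal N$ on $\mathcal C$ with class $\xi$. We apply this three times.
\begin{enumerate}[label=(\alph*)]
\item For $\mathcal N=\omega^2$ we get $c_1(\pi_*\omega^2)=13\lambda$.
\item For $\mathcal N=\cO(D-D_i)$ we have $\mathcal N^2\cong\omega^2\otimes\pi^*\mathcal P$ for a line bundle $\mathcal P$ on $M$, say of class $b$. Then $\xi=K+\frac12\pi^*b$ and $c_1(\pi_*\mathcal N)=\lambda+\frac32b$. As $E_{\alpha_i}\cong\Sym^2(\pi_*\mathcal N)\otimes\mathcal P^{-1}$, we get
\[
c_1(E_{\alpha_i})=4\big(\lambda+\tfrac32b\big)-6b=4\lambda.
\]
\item For $\mathcal N=\omega^2(-D)$ we have $2\xi=K+\pi^*b'$ for some $b'$. Hence $c_1(R\pi_*\mathcal N)=\lambda-\frac18\cdot12\lambda=-\frac12\lambda$.
\end{enumerate}
By (a) and (b), $\det\Psi$ is a section of a line bundle of class $3\cdot9\lambda-13\lambda=14\lambda$. By (c), each $\det r_\eta$ is a section of a line bundle of class $\frac12\lambda$.

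The section $\det r_\eta$ vanishes exactly where $\eta$ is effective. These loci are proper subsets of $M$. They are pairwise disjoint, because a space sextic has at most one effective even theta characteristic. Each $\det r_\eta$ divides $\det\Psi$ by \eqref{eq:factor}, so
\[
\det\Psi=\delta\cdot\prod_{\eta\in\mathcal E}\det r_\eta
\]
for a regular section $\delta$ of a line bundle of class $14\lambda-28\cdot\frac12\lambda=0$. A power of $\delta$ is then a regular function on $M$, hence constant. Moreover,
\begin{equation}\label{eq:last}
\det\Psi_\eta=\delta\cdot\prod_{\eta'\in\mathcal E\setminus\{\eta\}}\det r_{\eta'}.
\end{equation}
By Example~\ref{ex:triple}, $\delta$ is nonzero at one point, so it vanishes nowhere.

If no $\eta\in\mathcal E$ is effective on $C$, it follows that $\Psi$ is invertible. Otherwise $\theta_0\in\mathcal E$, and $\Psi_{\theta_0}$ is invertible by \eqref{eq:last}. Then $\ker\Psi\cong H^0(\theta_0)$ has dimension $2$.
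\end{proof}

We obtain \cite[Theorem 1]{Leh15} and \cite[Theorem 6.4]{CKRS} without their hypotheses.

\begin{corollary}
For every space sextic $C$ in characteristic different from $2$, the products of each Steiner complex $\mathcal S_{C,\alpha}$ span $V_{C,\alpha}$, and
\[
\bigcap_{\alpha\in\JC[2]\setminus\{0\}}V_{C,\alpha}=kq_C.
\]
Three suitable $\alpha$ already give this intersection.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:span}(i). Choose $\alpha_1\neq0$, with $\theta_0+\alpha_1$ even if $Q_C$ is singular. Then choose $\alpha_2$ with $\langle\alpha_1,\alpha_2\rangle=1$ and apply Theorem~\ref{thm:three}.
\end{proof}

\end{document}
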